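# Adequacy of Foxtrot Along a Single Path

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foxtrot is a separation logic for proving contextual refinement of higher-order concurrent probabilistic programs. The published proof of its adequacy theorem builds a scheduler for the specification program by gluing together families of smaller schedulers, and uses an axiom of choice inside Iris to do so. We give a short proof of the same theorem, for the same model, that needs neither step. We compare optimal termination probabilities and observe that a strict inequality in the wrong direction survives every rule of the model in at least one branch. Following that branch for finitely many steps gives a contradiction. Soundness for contextual refinement then follows in the standard way.

## 1 Introduction

The behavior of a concurrent randomized program depends both on its random samples and on a scheduler that may react to them. To show that one such program refines another, it seems necessary to answer each scheduler of the first with a scheduler of the second. Li, Aguirre, Tassarotti, and Birkedal [1] take this route in proving adequacy of their logic Foxtrot, and they identify it as a main difficulty of their work.

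### 1.1 Motivating Example and Prior Work

Consider the program

$$
\begin{aligned}
\mathsf{race}\triangleq{}&\mathsf{let}\ r=\mathsf{ref}\ 0\ \mathsf{in}\ \mathsf{let}\ b=\mathsf{rand}\ 1\ \mathsf{in}\\
&\mathsf{fork}\,(r\leftarrow 1);\ \mathsf{if}\ {!r}=b\ \mathsf{then}\ ()\ \mathsf{else}\ \mathsf{diverge}\,().
\end{aligned}
$$

It can be scheduled to terminate with probability 1. If $b=0$, the main thread should read first, and if $b=1$, the forked thread should write first. A good scheduler is therefore assembled from one scheduler for each outcome.

In a Foxtrot proof, such pieces sit under Iris quantifiers and modalities. The adequacy proof of [1] extracts them with a choice principle, concatenates them while tracking histories, composes the associated couplings, and translates the result into an ordinary scheduler. It glues four times for each program step.

The conclusion of the theorem, however, is only an inequality between two numbers. For $\mathsf{race}$, all we need to know about the two branches is that each has optimal termination probability 1.

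### 1.2 Contributions and Key Ideas

Let $V(\rho)$ be the optimal termination probability of a configuration $\rho$, and let $V_n(\rho)$ be the optimum within $n$ steps. If adequacy fails, then for some $n$ there is a *gap*

$$V_n(\text{left})>V(\text{right})+\text{error budget}.$$

Running the right-hand program cannot increase $V$ on average. Presampling on the left, or taking a best step there, cannot decrease the left-hand quantity on average. So whenever a Foxtrot proof supplies a coupling, some pair of related outcomes still has a gap.

> **Slogan: A gap on average is a gap in some branch.**

We find this pair by reasoning about real numbers, outside Iris, and we discard all other branches. What remains is an induction along one path, as for a logic without probability.

**Contributions.** We provide:

- A complete proof of Foxtrot's adequacy theorem [1, Theorem 3.1] that uses no lemma of [1]. It involves no concatenation of schedulers, no composition of couplings, and no choice principle in Iris. Its only scheduler is the greedy one from backward induction.
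- A derivation from it of soundness for contextual refinement [1, Theorem 3.3]. This part is standard and is included for completeness.

**Outline.** Section 2 recalls the semantics, and Section 3 states the theorems. Section 4 recalls the model and proves adequacy; the new argument occupies Sections 4.2 and 4.3. Sections 5 and 6 discuss related work and conclude. Appendix A treats the logical relation.

## 2 Preliminaries

### 2.1 Probability Theory

A *distribution* on a countable set $A$ is a function $\mu:A\to[0,1]$ of total mass at most 1. We write $\mathcal D(A)$ for the set of these, $\mathsf{ret}\,a$ for a point mass, and $\mathbb E_\mu[X]=\sum_a\mu(a)X(a)$.

For $\mu\in\mathcal D(A)$, $\nu\in\mathcal D(B)$, and $R\subseteq A\times B$, the *approximate coupling* $\mu\lesssim_\delta\nu:R$ holds if

$$\mathbb E_\mu[X]\le\mathbb E_\nu[Y]+\delta$$

for all $X:A\to[0,1]$ and $Y:B\to[0,1]$ such that $X(a)\le Y(b)$ whenever $(a,b)\in R$.

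### 2.2 The Language and Its Operational Semantics

The language of [1] is an ML-like calculus with references, $\mathsf{fork}$, and uniform sampling $\mathsf{rand}\,N$. A state $\sigma$ consists of a heap and presampling tapes. A configuration $\rho=(\vec e,\sigma)$ consists of a thread pool and a state, and it is *final* if its thread $e_0$ is a value.

The distribution $\mathsf{step}(e,\sigma)$ ranges over triples $(e',\sigma',l)$, where $l$ lists the forked threads. The only random reduction is sampling without a presampled value, and it leaves the state unchanged. Hence:

**(D)** All outcomes of $\mathsf{step}(e,\sigma)$ have the same state.

Let $\mathsf{tp}((\vec e,\sigma),j)$ be $\mathsf{ret}(\vec e,\sigma)$ if thread $j$ is a value or does not exist. Otherwise let it be the image of $\mathsf{step}(e_j,\sigma)$ under

$$(e',\sigma',l)\mapsto(\vec e[j\mapsto e']\mathbin{+\!\!+}l,\ \sigma').$$

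**Schedulers.** A scheduler $\zeta$ has a countable set of internal states. It maps an internal state $s$ and a configuration to a distribution over pairs of a new internal state and a thread index. The probability of termination within $n$ steps is

$$
T_{\zeta,n}(s,\rho)=
\begin{cases}
1&\rho\text{ final},\\
0&\rho\text{ not final},\ n=0,\\
\mathbb E_{(s',j)\sim\zeta(s,\rho)}\,\mathbb E_{\rho'\sim\mathsf{tp}(\rho,j)}[T_{\zeta,n-1}(s',\rho')]&\text{otherwise.}
\end{cases}
$$

The *upper termination probability* is $\mathsf{exec}^{\Downarrow}(\rho)=\sup_{\zeta,s,n}T_{\zeta,n}(s,\rho)$.

**Erasability.** A distribution $\mu$ on states is *erasable at* $\sigma$ if the following holds for every scheduler, internal state, thread pool, and $n$. When we run for $n$ steps, stopping at final configurations, the resulting thread pool has the same distribution whether we start from $\sigma$ or from $\sigma'\sim\mu$. Since $T_{\zeta,n}$ is the probability that this thread pool is final, erasability implies

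$$T_{\zeta,n}(s,(\vec e,\sigma))=\mathbb E_{\sigma'\sim\mu}[T_{\zeta,n}(s,(\vec e,\sigma'))].\tag{1}$$

The definitions in [1] quantify over all schedulers, whereas presampling is erasable only for schedulers that do not inspect tapes. Our proof covers both readings. Call $\zeta$ *blind* if $\zeta(s,(\vec e,\sigma))$ does not depend on $\sigma$. In the definitions of $\mathsf{exec}^{\Downarrow}$ and of erasability, schedulers may range over any class that contains the blind ones.

### 2.3 Contextual Refinement

An expression $e_1$ *contextually refines* $e_2$ at the typing $\Xi\mid\Gamma\vdash\tau$ if

$$\mathsf{exec}^{\Downarrow}([C[e_1]],\sigma)\le\mathsf{exec}^{\Downarrow}([C[e_2]],\sigma)$$

for every state $\sigma$ and every well-typed closing context $C$ whose hole has that typing.

## 3 Logic

Foxtrot is defined in Iris [2]. We use the standard rules for separation logic, least fixed points, the later modality $\triangleright$, and the fancy updates $\Rrightarrow_{E_1,E_2}$. We abbreviate $\Rrightarrow_{E,E}$ to $\Rrightarrow_E$, and write $\ulcorner\cdot\urcorner$ for meta-level propositions. Put

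$$\mathsf M\,P\triangleq{}\Rrightarrow_{\top,\emptyset}\triangleright\Rrightarrow_{\emptyset,\top}P.$$

Then $P\vdash\mathsf M P$ and $\Rrightarrow_\top\mathsf M P\vdash\mathsf M P$. As usual, "derivable" means derivable for every choice of ghost names. We import the following theorem, which also underlies adequacy of ordinary, non-probabilistic Iris.

**Consistency of Iris [2].** *There is no $k$ for which $\Rrightarrow_\top\mathsf M^k\,\mathsf{False}$ is derivable.*

The assertion $j\mapsto_{\mathrm{tp}}e$ says that thread $j$ of the right-hand program is $e$. The *state interpretation* $S(\sigma,\rho,\varepsilon)$ is the authoritative ghost state for the left state $\sigma$, the right configuration $\rho$, and the error budget $\varepsilon\ge0$. Adequacy needs only its usual allocation and agreement properties:

- **(S1)** For any $\sigma,\sigma',e'$, we can allocate $S(\sigma,([e'],\sigma'),0)\ast 0\mapsto_{\mathrm{tp}}e'$.
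- **(S2)** $S(\sigma,\rho,\varepsilon)\ast j\mapsto_{\mathrm{tp}}e$ entails that thread $j$ of $\rho$ is $e$.

A Hoare triple $\{P\}\,e\,\{\Phi\}$ stands for $P\mathrel{-\!\!\ast}\mathsf{wp}\ e\ \{\Phi\}$, with the weakest precondition of Section 4.1.

**Theorem 3.1 (Adequacy).** *If $\{0\mapsto_{\mathrm{tp}}e'\}\ e\ \{v.\ \exists v'.\ 0\mapsto_{\mathrm{tp}}v'\}$ is derivable, then for all states $\sigma$ and $\sigma'$,*

$$\mathsf{exec}^{\Downarrow}([e],\sigma)\le\mathsf{exec}^{\Downarrow}([e'],\sigma').$$

**Logical relations.** For a relation $\Theta$ on values, define

$$e\preceq e':\Theta\ \triangleq\ \forall K,j.\ \{j\mapsto_{\mathrm{tp}}K[e']\}\ e\ \{v.\ \exists v'.\ j\mapsto_{\mathrm{tp}}K[v']\ast\Theta(v,v')\},$$

where $K$ ranges over evaluation contexts. Appendix A recalls the interpretation $[\![\tau]\!]_\Delta$ of types. The judgment $\Delta\mid\Gamma\vDash e\preceq e':\tau$ asserts $e\gamma\preceq e'\gamma':[\![\tau]\!]_\Delta$ for all substitutions $\gamma,\gamma'$ related at $\Gamma$.

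**Theorem 3.2 (Soundness).** *If $\Delta\mid\Gamma\vDash e_1\preceq e_2:\tau$ is derivable for every interpretation $\Delta$ of the type variables in $\Xi$, then $e_1$ contextually refines $e_2$ at $\Xi\mid\Gamma\vdash\tau$.*

## 4 Semantic Model and Soundness

### 4.1 Semantic Model

This subsection restates the definitions of [1, Section 5].

**Full-information schedulers.** A *history* is a list of pairs of a configuration, with its tapes removed, and a thread index. A *full-information scheduler* $\varphi$ maps a history and a configuration either to "stop" or to a distribution on thread indices. Whether it stops depends only on the history.

Its $n$-step run $\mathsf{run}_{\varphi,n}(h,\rho)$ is $\mathsf{ret}(h,\rho)$ if $\varphi$ stops at $h$. Otherwise the run is the zero distribution when $n=0$. When $n>0$, it draws $j\sim\varphi(h,\rho)$ and $\rho'\sim\mathsf{tp}(\rho,j)$, and continues as $\mathsf{run}_{\varphi,n-1}(h\cdot(\rho,j),\rho')$. These distributions increase with $n$, and we put

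$$\nu_\varphi(\rho)=\lim_n\mathsf{run}_{\varphi,n}([\,],\rho).$$

**Coupling preconditions.** The two coupling rules of the model share the following premise:

$$
\begin{aligned}
\mathsf{couple}(\mu,\rho,\varepsilon)\{\Psi\}\triangleq{}&\exists\varphi,\delta,F,R.\ \ulcorner\mu\lesssim_\delta\nu_\varphi(\rho):R\ \wedge\ \delta+\mathbb E_{\nu_\varphi(\rho)}[F]\le\varepsilon\urcorner\ \ast\\
&\forall a,h,\rho'.\ \ulcorner R(a,(h,\rho'))\urcorner\mathrel{-\!\!\ast}{}\Rrightarrow_\emptyset\Psi(a,\rho',F(h,\rho')).
\end{aligned}
$$

Here $F$ is a bounded nonnegative function. The meta-level relation $R$ is *state injective*, meaning that in $R(a,(h,\rho'))$ the history $h$ determines $a$ and $\rho'$.

The update $\Rrightarrow_\emptyset$ is not displayed in the rules of [1]. We include it in order to derive the bind rule in Appendix A. It only weakens the precondition, and the proof of Theorem 3.1 works equally well without it.

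The predicate $\mathsf{specStep}$ is the least solution of

$$
\begin{aligned}
\mathsf{specStep}(\sigma,\rho,\varepsilon)\{\Phi\}={}&\ulcorner1\le\varepsilon\urcorner\ \vee\ \Phi(\sigma,\rho,\varepsilon)\ \vee\ \big(\forall\varepsilon'>\varepsilon.\ \mathsf{specStep}(\sigma,\rho,\varepsilon')\{\Phi\}\big)\ \vee\\
&\exists\mu.\ \ulcorner\mu\text{ erasable at }\sigma\urcorner\ast\mathsf{couple}(\mu,\rho,\varepsilon)\{\mathsf{specStep}(\cdot,\cdot,\cdot)\{\Phi\}\},
\end{aligned}
$$

and

$$\mathsf{progStep}(e,\sigma,\rho,\varepsilon)\{\Phi\}\triangleq\ulcorner(e,\sigma)\text{ reducible}\urcorner\ast\mathsf{couple}(\mathsf{step}(e,\sigma),\rho,\varepsilon)\{\Phi\}.$$

**Weakest precondition.** This is the guarded fixed point

$$
\begin{aligned}
\mathsf{wp}\ e\ \{\Phi\}\triangleq{}&\forall\sigma_1,\rho_1,\varepsilon_1.\ S(\sigma_1,\rho_1,\varepsilon_1)\mathrel{-\!\!\ast}{}\Rrightarrow_{\top,\emptyset}\mathsf{specStep}(\sigma_1,\rho_1,\varepsilon_1)\{\sigma_2,\rho_2,\varepsilon_2.\\
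&\quad\big(e\in\mathit{Val}\ast{}\Rrightarrow_{\emptyset,\top}(S(\sigma_2,\rho_2,\varepsilon_2)\ast\Phi(e))\big)\ \vee\\
&\quad\big(e\notin\mathit{Val}\ast\mathsf{progStep}(e,\sigma_2,\rho_2,\varepsilon_2)\{(e',\sigma_3,l),\rho_3,\varepsilon_3.\\
&\qquad\triangleright\mathsf{specStep}(\sigma_3,\rho_3,\varepsilon_3)\{\sigma_4,\rho_4,\varepsilon_4.\\
&\qquad\quad\Rrightarrow_{\emptyset,\top}(S(\sigma_4,\rho_4,\varepsilon_4)\ast\mathsf{wp}\ e'\ \{\Phi\}\ast\circledast_{f\in l}\,\mathsf{wp}\ f\ \{\mathsf{True}\})\}\}\big)\}.
\end{aligned}
$$

### 4.2 Optimal Termination Probabilities

This subsection does not involve Iris. Define by backward induction

$$
Q_n(\rho,j)=
\begin{cases}
1&\rho\text{ final},\\
0&\rho\text{ not final},\ n=0,\\
\mathbb E_{\mathsf{tp}(\rho,j)}[V_{n-1}]&\text{otherwise,}
\end{cases}
\qquad
V_n(\rho)=\max_{j\in\mathbb N}Q_n(\rho,j).
$$

The maximum exists because all out-of-range indices give the same value. By induction $V_n\le V_{n+1}\le1$, and we put $V=\lim_nV_n$. We also write $Q_n(\rho,\star)=V_n(\rho)$, where $\star$ means that the first thread is not prescribed.

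**Lemma 4.1.** *We have $\mathsf{exec}^{\Downarrow}=V$. Moreover, there is a blind scheduler $\zeta^\circ$, with internal states $(n,\hat\sigma,j)$ for $j\in\mathbb N\cup\{\star\}$, such that*

$$T_{\zeta^\circ,n}((n,\hat\sigma,j),(\vec e,\sigma))\le Q_n((\vec e,\sigma),j),\quad\text{with equality if }\hat\sigma=\sigma.\tag{2}$$

*Proof.* An average is at most a maximum. So induction on $n$ gives

$$T_{\zeta,n}(s,\rho)\le V_n(\rho)\quad\text{for all }\zeta,s,\rho.\tag{3}$$

The scheduler $\zeta^\circ$ is greedy, and it consults its own copy $\hat\sigma$ of the state. On seeing the thread pool $\vec e$, it schedules $i=j$ if $j\in\mathbb N$. If $j=\star$, it schedules the least $i$ maximizing $Q_n((\vec e,\hat\sigma),i)$. It then moves to $(n-1,\hat\sigma',\star)$, where $\hat\sigma'$ is the state shared, by (D), by all outcomes of $\mathsf{tp}((\vec e,\hat\sigma),i)$. If $n=0$ or there is no outcome, it keeps its internal state.

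We prove (2) by induction on $n$. The two sides agree if the configuration is final or $n=0$. Otherwise, by (3), the left side is

$$\mathbb E_{\rho'\sim\mathsf{tp}((\vec e,\sigma),i)}[T_{\zeta^\circ,n-1}((n-1,\hat\sigma',\star),\rho')]\le Q_n((\vec e,\sigma),i)\le Q_n((\vec e,\sigma),j).$$

If $\hat\sigma=\sigma$, then every outcome $\rho'$ has state $\hat\sigma'$, so the first inequality is an equality by the induction hypothesis. The second is then an equality by the choice of $i$.

Finally, (3) gives $\mathsf{exec}^{\Downarrow}\le V$, and (2) with $j=\star$ gives the converse. ∎

**Lemma 4.2.**

1. *If $\mu$ is erasable at $\sigma$ and $j\in\mathbb N\cup\{\star\}$, then $Q_n((\vec e,\sigma),j)\le\mathbb E_{\sigma'\sim\mu}[Q_n((\vec e,\sigma'),j)]$.*
2. *For every full-information scheduler $\varphi$, we have $\mathbb E_{(h,\rho')\sim\nu_\varphi(\rho)}[V(\rho')]\le V(\rho)$.*

*Proof.* For part 1, apply (1) to $\zeta^\circ$ with $s=(n,\sigma,j)$. Use the equality in (2) on the left and the inequality in (2) on the right.

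For part 2, first observe that $\mathbb E_{\mathsf{tp}(\rho,j)}[V]\le V(\rho)$. If $\rho$ is final, this holds because $V(\rho)=1$. Otherwise, let $n\to\infty$ in

$$\mathbb E_{\mathsf{tp}(\rho,j)}[V_n]=Q_{n+1}(\rho,j)\le V(\rho).$$

Induction on $n$ now shows that the expectation of $V$ under $\mathsf{run}_{\varphi,n}(h,\rho)$ is at most $V(\rho)$, for all $h$ and $\rho$. Monotone convergence gives the claim. ∎

### 4.3 Soundness

We now carry a gap through $\mathsf{couple}$, then through $\mathsf{specStep}$, and then through the weakest precondition.

**Lemma 4.3.** *Let $X:A\to[0,1]$ and $\mathbb E_\mu[X]>V(\rho)+\varepsilon$. Then*

$$\mathsf{couple}(\mu,\rho,\varepsilon)\{\Psi\}\ \vdash\ \Rrightarrow_\emptyset\exists a,\rho',\varepsilon'.\ \ulcorner X(a)>V(\rho')+\varepsilon'\urcorner\ast\Psi(a,\rho',\varepsilon').$$

*Proof.* Take the witnesses $\varphi,\delta,F,R$, and let $\nu=\nu_\varphi(\rho)$. We first argue in the meta-logic. Suppose that every $(a,(h,\rho'))\in R$ satisfies $X(a)\le V(\rho')+F(h,\rho')$. Then we may test the coupling with $X$ and

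$$Y(h,\rho')=\min\{1,\ V(\rho')+F(h,\rho')\}.$$

By Lemma 4.2(2),

$$\mathbb E_\mu[X]\le\mathbb E_\nu[Y]+\delta\le V(\rho)+\mathbb E_\nu[F]+\delta\le V(\rho)+\varepsilon,$$

contrary to the hypothesis. So some related pair satisfies $X(a)>V(\rho')+F(h,\rho')$. Instantiate the universal quantifier in $\mathsf{couple}$ with this pair, and take $\varepsilon'=F(h,\rho')$. ∎

**Lemma 4.4.** *Fix $n$, $\vec e$, and $j\in\mathbb N\cup\{\star\}$, and put $X(\sigma)=Q_n((\vec e,\sigma),j)$. If $X(\sigma)>V(\rho)+\varepsilon$, then*

$$\mathsf{specStep}(\sigma,\rho,\varepsilon)\{\Phi\}\ \vdash\ \Rrightarrow_\emptyset\exists\sigma',\rho',\varepsilon'.\ \ulcorner X(\sigma')>V(\rho')+\varepsilon'\urcorner\ast\Phi(\sigma',\rho',\varepsilon').$$

*Proof.* Call the right-hand side $G$. We use induction on the least fixed point, with the predicate

$$I(\sigma,\rho,\varepsilon)\triangleq\ulcorner X(\sigma)>V(\rho)+\varepsilon\urcorner\mathrel{-\!\!\ast}G.$$

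Assume the gap, and consider the four disjuncts in turn.

- The case $1\le\varepsilon$ is impossible, since $X\le1$.
- If $\Phi(\sigma,\rho,\varepsilon)$ holds, the current triple witnesses $G$.
- Suppose $I(\sigma,\rho,\varepsilon')$ holds for all $\varepsilon'>\varepsilon$. The gap is strict, so it persists for some $\varepsilon'>\varepsilon$, and we apply $I$ there.
- Suppose $\mathsf{couple}(\mu,\rho,\varepsilon)\{I\}$ holds with $\mu$ erasable at $\sigma$. Lemma 4.2(1) gives $\mathbb E_\mu[X]\ge X(\sigma)>V(\rho)+\varepsilon$. Lemma 4.3 then gives, under an update, a triple that has a gap and satisfies $I$. Hence $\Rrightarrow_\emptyset G$ holds, and so does $G$. ∎

For a nonempty thread pool, define

$$\mathsf{Pool}(\vec e)\triangleq\mathsf{wp}\ e_0\ \{v.\ \exists v'.\ 0\mapsto_{\mathrm{tp}}v'\}\ \ast\ \circledast_{i\ge1}\,\mathsf{wp}\ e_i\ \{\mathsf{True}\}.$$

**Lemma 4.5.** *If $V_n(\vec e,\sigma)>V(\rho)+\varepsilon$, then*

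$$S(\sigma,\rho,\varepsilon)\ast\mathsf{Pool}(\vec e)\ \vdash\ \mathsf M^{n+1}\,\mathsf{False}.$$

*Proof.* We use induction on $n$, with all other parameters generalized.

Suppose first that $e_0$ is a value. Unfold its weakest precondition and apply Lemma 4.4 with $j=\star$. We obtain a triple with $1>V(\rho_2)+\varepsilon_2$. After the closing update we own $S(\sigma_2,\rho_2,\varepsilon_2)$ and $0\mapsto_{\mathrm{tp}}v'$ for a value $v'$. By (S2), $\rho_2$ is final, so $V(\rho_2)=1$, a contradiction. We have derived $\Rrightarrow_\top\mathsf{False}$, which entails the goal.

Now suppose that $e_0$ is not a value. Since $V_n(\vec e,\sigma)>0$, we have $n\ge1$. Pick $j\in\mathbb N$ with $Q_n((\vec e,\sigma),j)=V_n(\vec e,\sigma)$.

If thread $j$ is a value or does not exist, this number equals $V_{n-1}(\vec e,\sigma)$. The induction hypothesis and $P\vdash\mathsf MP$ then finish the case.

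Otherwise, unfold the weakest precondition of $e_j$, keeping those of the other threads as a frame. We follow its three layers.

1. After $\Rrightarrow_{\top,\emptyset}$, apply Lemma 4.4 with index $j$. We obtain $\mathsf{progStep}$ at a triple satisfying
$$Q_n((\vec e,\sigma_2),j)>V(\rho_2)+\varepsilon_2.$$

2. The left side of this inequality is the expectation under $\mathsf{step}(e_j,\sigma_2)$ of
$$X(e',\sigma_3,l)=V_{n-1}(\vec e[j\mapsto e']\mathbin{+\!\!+}l,\ \sigma_3).$$
Lemma 4.3 selects one triple $(e',\sigma_3,l)$, together with $\rho_3$ and $\varepsilon_3$. Writing $\vec e\,'=\vec e[j\mapsto e']\mathbin{+\!\!+}l$, we have
$$V_{n-1}(\vec e\,',\sigma_3)>V(\rho_3)+\varepsilon_3,$$
and we own the second $\mathsf{specStep}$ under a later.

3. Under that later, apply Lemma 4.4 with $n-1$, $\vec e\,'$, and $\star$. We obtain
$$V_{n-1}(\vec e\,',\sigma_4)>V(\rho_4)+\varepsilon_4.$$
After $\Rrightarrow_{\emptyset,\top}$ we own $S(\sigma_4,\rho_4,\varepsilon_4)$ and the weakest preconditions of $e'$ and of the threads in $l$. Together with the frame, these preconditions form $\mathsf{Pool}(\vec e\,')$.

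The induction hypothesis now gives $\mathsf M^n\,\mathsf{False}$. The updates $\Rrightarrow_\emptyset$ merge with their neighbors, so the modalities we passed through form one more $\mathsf M$. ∎

*Proof of Theorem 3.1.* Suppose the inequality fails. By Lemma 4.1, there is an $n$ with $V_n([e],\sigma)>V([e'],\sigma')$. Allocate $S(\sigma,([e'],\sigma'),0)$ and $0\mapsto_{\mathrm{tp}}e'$ by (S1). The Hoare triple turns the latter into $\mathsf{Pool}([e])$. Lemma 4.5 then derives $\Rrightarrow_\top\mathsf M^{n+1}\,\mathsf{False}$, contradicting the consistency of Iris. ∎

The proof uses excluded middle in the meta-logic, but only intuitionistic reasoning inside Iris. It never uses state injectivity or the consistency condition on when a full-information scheduler stops. In [1], these conditions serve to make gluing possible.

## 5 Related Work

**Foxtrot and its predecessors.** The logic, its model, and both theorems are due to Li et al. [1]. The model builds on presampling from Clutch [3], on error-dependent couplings from Approxis [4] and the liftings of Sato [5], and on scheduler erasability from Coneris [6]. As we recall it, the formalization of Coneris also fixes a scheduler's first decision before appealing to erasure, as we do in Lemma 4.2(1). Later work that we know of in this family, such as Elton [7], concerns other logics. We know of no proof of Foxtrot's adequacy other than the original.

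The original proof establishes more on the way. For a given finite left execution and any positive slack, it produces one right-hand scheduler that is approximately coupled to that execution. We do not reprove this intermediate statement, since neither theorem requires it.

**Optimal termination probabilities.** Lemma 4.1 is textbook backward induction for Markov decision processes [8], adjusted so that the scheduler is blind. Comparing a step-bounded termination probability with an unbounded one is familiar from step-indexed logical relations for probability [9].

The closest conceptual precedent is the work of Aguirre and Birkedal [10] on a sequential language with probabilistic and nondeterministic choice. They build their logical relation on optimal termination probabilities, and prove separately that these agree with the optimum over schedulers. We use the same separation, for an existing Iris model with threads, tapes, and error credits.

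**Adequacy along a trace.** Lemma 4.5 has the shape of the usual adequacy arguments for Iris [2] and ReLoC [11], which follow a given execution. Lemma 4.3 is an instance of the first-moment principle. Our contribution is to combine these ingredients, so that a hypothetical failure of the probability bound selects the path to follow.

## 6 Conclusion

Foxtrot's adequacy follows from two elementary inequalities for optimal termination probabilities and an induction along one path. Our proof has not been mechanized. A mechanization could also try to remove histories and state injectivity from the model, since the argument uses a right-hand execution only through the inequality of Lemma 4.2(2).

## References

1. K. H. Li, A. Aguirre, J. Tassarotti, and L. Birkedal. Contextual Refinement of Higher-Order Concurrent Probabilistic Programs. *PACMPL* 10 (PLDI), Article 187, 2026. Extended version: arXiv:2511.10135.
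2. R. Jung, R. Krebbers, J.-H. Jourdan, A. Bizjak, L. Birkedal, and D. Dreyer. Iris from the Ground Up. *J. Funct. Program.* 28, e20, 2018.
3. S. O. Gregersen, A. Aguirre, P. G. Haselwarter, J. Tassarotti, and L. Birkedal. Asynchronous Probabilistic Couplings in Higher-Order Separation Logic. *PACMPL* 8 (POPL), 2024.
4. P. G. Haselwarter, K. H. Li, A. Aguirre, S. O. Gregersen, J. Tassarotti, and L. Birkedal. Approximate Relational Reasoning for Higher-Order Probabilistic Programs. *PACMPL* 9 (POPL), 2025.
5. T. Sato. Approximate Relational Hoare Logic for Continuous Random Samplings. *MFPS*, 2016.
6. K. H. Li, A. Aguirre, S. O. Gregersen, P. G. Haselwarter, J. Tassarotti, and L. Birkedal. Modular Reasoning about Error Bounds for Concurrent Probabilistic Programs. *PACMPL* 9 (ICFP), Article 245, 2025.
7. K. H. Li, A. Aguirre, P. G. Haselwarter, J. Tassarotti, and L. Birkedal. Elton: Urn Resources for Reasoning about Adversarial Probabilistic Programs. arXiv:2607.13459, 2026.
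8. M. L. Puterman. *Markov Decision Processes: Discrete Stochastic Dynamic Programming.* Wiley, 1994.
9. A. Bizjak and L. Birkedal. Step-Indexed Logical Relations for Probability. *FoSSaCS*, 2015.
10. A. Aguirre and L. Birkedal. Step-Indexed Logical Relations for Countable Nondeterminism and Probabilistic Choice. *PACMPL* 7 (POPL), 2023.
11. D. Frumin, R. Krebbers, and L. Birkedal. ReLoC Reloaded: A Mechanized Relational Logic for Fine-Grained Concurrency and Logical Atomicity. *Log. Methods Comput. Sci.* 17(3), 2021.
12. A. Timany, R. Krebbers, D. Dreyer, and L. Birkedal. A Logical Approach to Type Soundness. *J. ACM* 71(6), 2024.

## Appendix A: Proof of Theorem 3.2

This appendix is the standard compatibility argument [11, 12], carried out in the model of Section 4.1. Nothing in it is needed for Theorem 3.1.

Li et al. leave the typing rules and the interpretation of types implicit. We take the usual ones for the types and constructs displayed in their grammar. A primitive elided there would add its own case to Lemma A.3. Type abstraction is a thunk, packing and folding leave values unchanged, and unpacking and unfolding take a pure step. A context is typed by a derivation that has its hole as a premise.

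Types denote persistent relations on values. Base types denote equality on their constants, products and sums are interpreted componentwise, and $[\![\alpha]\!]_\Delta=\Delta(\alpha)$. The remaining clauses are:

$$
\begin{aligned}
[\![\tau\to\tau']\!]_\Delta(v,v')&=\Box\,\forall w,w'.\ [\![\tau]\!]_\Delta(w,w')\mathrel{-\!\!\ast}v\,w\preceq v'\,w':[\![\tau']\!]_\Delta\\
[\![\forall\alpha.\tau]\!]_\Delta(v,v')&=\Box\,\forall\Theta.\ v\,()\preceq v'\,():[\![\tau]\!]_{\Delta,\alpha\mapsto\Theta}\\
[\![\exists\alpha.\tau]\!]_\Delta(v,v')&=\exists\Theta.\ [\![\tau]\!]_{\Delta,\alpha\mapsto\Theta}(v,v')\\
[\![\mu\alpha.\tau]\!]_\Delta&=\mathsf{fix}\,\Theta.\ \triangleright[\![\tau]\!]_{\Delta,\alpha\mapsto\Theta}\\
[\![\mathsf{ref}\,\tau]\!]_\Delta(\ell,\ell')&=\boxed{\exists w,w'.\ \ell\mapsto w\ast\ell'\mapsto_{\mathrm s}w'\ast[\![\tau]\!]_\Delta(w,w')}
\end{aligned}
$$

The last clause is an invariant, and it relates only locations. By induction on types, the interpretation commutes with weakening and type substitution. We also use the standard rules by which $S$ agrees with points-to and thread assertions, and is updated or extended together with them.

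**Lemma A.1.** *The weakest precondition satisfies:*

- *(value)* $\Phi(v)\vdash\mathsf{wp}\ v\ \{\Phi\}$;
- *(monotonicity)* $\mathsf{wp}\ e\ \{\Phi\}\ast(\forall v.\ \Phi(v)\mathrel{-\!\!\ast}\Phi'(v))\vdash\mathsf{wp}\ e\ \{\Phi'\}$;
- *(bind)* $\mathsf{wp}\ e\ \{v.\ \mathsf{wp}\ K[v]\ \{\Phi\}\}\vdash\mathsf{wp}\ K[e]\ \{\Phi\}$.

*Proof.* Fixed-point induction shows that $\mathsf{specStep}$ is monotone with respect to wands between postconditions, and that two nested occurrences collapse to one. It also absorbs a preceding $\Rrightarrow_\emptyset$. To see this, use the fourth disjunct with $\mu=\mathsf{ret}\,\sigma$, a scheduler that stops at once, a singleton $R$, $\delta=0$, and $F=\varepsilon$.

The value rule follows from the second disjunct of $\mathsf{specStep}$. Monotonicity follows by Löb induction.

For bind, we again use Löb induction. If $e$ is a value, its closing update and the opening update for $K[e]$ compose to $\Rrightarrow_\emptyset$. This update lies between two occurrences of $\mathsf{specStep}$, which then collapse. If $e$ is not a value, $\mathsf{step}(K[e],\sigma)$ is the image of $\mathsf{step}(e,\sigma)$ under the injection that fills $K$. Taking the image of $R$ under the same injection preserves the coupling and state injectivity. The Löb hypothesis applies under the later. ∎

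**Lemma A.2.** *Suppose that $\mathsf{step}(e,\sigma)$ is uniform on $a_0,\dots,a_N$, and that $\mathsf{tp}(\rho,j)$ is uniform on configurations $\rho_0,\dots,\rho_N$ with distinct thread pools. Then*

$$\forall i\le N.\ \Phi(a_i,\rho_i,\varepsilon)\ \vdash\ \mathsf{progStep}(e,\sigma,\rho,\varepsilon)\{\Phi\}.$$

*Proof.* Let $\varphi$ schedule $j$, then schedule a nonexistent thread, and then stop. Its run is uniform on pairs $(h_i,\rho_i)$, where $h_i$ records the thread pool of $\rho_i$. The histories $h_i$ are therefore distinct, and $R=\{(a_i,(h_i,\rho_i))\mid i\le N\}$ is state injective. It gives a coupling with $\delta=0$, and we take $F=\varepsilon$. ∎

Combine Lemma A.2 with the second disjunct of $\mathsf{specStep}$ at both of its occurrences in $\mathsf{wp}$. This lets us execute two redexes in lockstep. We open invariants and identify the outcomes on both sides. Then, for each matching pair of outcomes, we pass a later, update the ghost state, and close the invariants.

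**Lemma A.3 (Compatibility).** *Every typing rule remains valid when each judgment $\Xi\mid\Gamma\vdash e:\tau$ is replaced by derivability of $\Delta\mid\Gamma\vDash e\preceq e':\tau$ for all $\Delta$, with the same construct applied on both sides.*

*Proof.* Variables and constants follow from the value rule. For the other constructs, first use bind to reduce the subterms in evaluation position to related values. The cases are then as follows.

- **Data.** Pairs and injections of related values are related. For projections, case analysis, conditionals, and arithmetic, related values have the same shape, so the two sides take matching pure steps.
- **Functions.** Application and type application follow from the interpretation of their types. For a recursive function, use Löb induction. The two beta steps remove the later from the hypothesis that the closures are related, and the premise applies with the extended substitutions. Type abstraction is the same without Löb induction.
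- **Existential and recursive types.** Packing takes $\Theta$ to be the interpretation of the witness type. Unpacking applies its premise at $\Delta,\alpha\mapsto\Theta$. Folding introduces a later, and the step taken by unfolding removes it.
- **Sampling.** The two bounds are equal, so Lemma A.2 matches equal samples.
- **Fork.** The right-hand step creates $j'\mapsto_{\mathrm{tp}}e'$ for a new thread $j'$. The premise at $j'$ and the empty evaluation context, followed by monotonicity, gives $\mathsf{wp}\ e\ \{\mathsf{True}\}$ for the new left thread. Both forks return $()$.
- **Allocation.** The two steps create points-to assertions with related contents, from which we allocate the invariant.
- **Load, store, and fetch-and-add.** Open the invariant. The points-to assertions are timeless and determine both steps. For fetch-and-add, the relation on contents is timeless too, and says that they are the same integer. The step removes the later from the relation on contents, so the results are related. Close the invariant with the old contents, the related stored values, or the equal sums, respectively. ∎

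*Proof of Theorem 3.2.* By Lemma A.3 and induction on typing derivations, every well-typed term is related to itself. A second induction, on the typing of $C$, carries the hypothesis about $e_1$ and $e_2$ to

$$C[e_1]\preceq C[e_2]:[\![\tau']\!]_\emptyset,$$

where $\tau'$ is the result type of $C$. Take $j=0$ and the empty evaluation context, and drop the relation on values by monotonicity. This is the hypothesis of Theorem 3.1, which we apply with $\sigma'=\sigma$. ∎
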